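\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\title{Growth of Sobolev norms for the cubic Schr\"odinger equation\\
through the Volterra lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guardia and Kaloshin proved that, for $s>1$, the cubic defocusing
Schr\"odinger equation on the two-torus has solutions of small mass whose
$H^s$ norm is multiplied by a given large factor $\KK$ in a time polynomial
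in $\KK$. We give a short self-contained proof.

We show that the resonant system has exact solutions governed by the Volterra
lattice, in which mass moves in only one direction. A dilation of the
frequencies then carries these solutions over to the full equation. No normal
form and no shadowing argument is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the cubic defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
 -i\partial_t u+\Delta u=|u|^2u,\qquad t\in\RR,\quad
 x\in\TT^2=\RR^2/(2\pi\ZZ)^2 .
\end{equation}
Every smooth initial datum gives rise to a unique smooth solution, defined for
all time \cite{Bou93}. This is the only result about \eqref{eq:NLS} that we use
without proof. The flow preserves the mass $\int|u|^2$ and the energy
$\int(\frac12|\nabla u|^2+\frac14|u|^4)$, so the $H^1$ norm stays bounded.
For $u=\sum u_ne^{in\cdot x}$ we put
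\[
 \|u\|_{H^s}^2=\sum_{n\in\ZZ^2}\langle n\rangle^{2s}|u_n|^2,
 \qquad \langle n\rangle=(1+|n|^2)^{1/2}.
\]
When $s>1$, growth of this norm means that energy moves to high frequencies.

Polynomial upper bounds for the growth go back to Bourgain \cite{Bou96} and
Staffilani \cite{Sta97}, and Bourgain \cite{Bou00} asked whether the norm can
be unbounded. Kuksin \cite{Kuk97} obtained growth for large data. Colliander,
Keel, Staffilani, Takaoka and Tao \cite{CKSTT} found solutions that start
arbitrarily small in $H^s$ and become arbitrarily large. They reduced the
problem to a finite dimensional \emph{toy model} and followed a chain of its
heteroclinic orbits. Guardia and Kaloshin \cite{GK15} showed that growth by a
factor $\KK$ can take place in time $\KK^c$. Their proof is a delicate study of
the passage of the toy model near about $\ln\KK$ resonant saddles. The same
scheme underlies many later results, for instance
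\cite{HP15,GHP16,GG22,BGL26}, and a topological approach to a simplified toy
model is given in \cite{DSZ18}.

Very recently Chen \cite{Che26a} answered Bourgain's question by a different
construction, based on one dimensional finite-gap solutions. He has also
announced smooth solutions whose norm is $t^{s-1+o(1)}$ along a sequence of
times \cite{Che26b}. These results say much more about long time behavior than
\cite{GK15}, and their proofs are long. Our aim is an elementary proof of the
theorem of Guardia and Kaloshin. We obtain it in the following form, in which
the time can be prescribed.

\begin{theorem}\label{thm:main}
Let $s>1$ and $\theta>2/(s-1)$. There is $\KK_0=\KK_0(s,\theta)$ such that, for
every $\KK\ge\KK_0$ and every $T>0$, equation \eqref{eq:NLS} has a smooth
global solution $u\neq0$ with
\[
 \|u(T)\|_{H^s}\ge\KK\,\|u(0)\|_{H^s}
 \qquad\text{and}\qquad
 \|u(0)\|_{L^2}^2\le \KK^{\theta}/T .
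\]
\end{theorem}

\begin{corollary}[Theorem 1 of \cite{GK15}]\label{cor:GK}
Let $s>1$. There is $c>0$ such that, for every large $\KK$, there are a global
solution $u\ne 0$ of \eqref{eq:NLS} and a time $0<T\le\KK^c$ with
\[
 \|u(T)\|_{H^s}\ge\KK\,\|u(0)\|_{H^s}
 \qquad\text{and}\qquad
 \|u(0)\|_{L^2}\le\KK^{-(s-1)c/4+2/(s-1)} .
\]
\end{corollary}

\begin{proof}
Take any $c>0$ with $(s-1)(s-3)c<4$. Then
$\theta=\frac4{s-1}-\frac{(s-3)c}2$ is larger than $\frac2{s-1}$, and
$\frac{\theta-c}2=-\frac{(s-1)c}4+\frac2{s-1}$. Apply Theorem~\ref{thm:main}
with $T=\KK^c$.
\end{proof}

\begin{remark}
For $s\le3$ every $c>0$ is allowed. For $s>3$ the particular exponent in
Corollary~\ref{cor:GK} restricts $c$, but small mass remains available. Indeed,
for all $s>1$ and $\sigma>0$, the choice $T=\KK^{\theta+2\sigma}$ in
Theorem~\ref{thm:main} gives $\|u(0)\|_{L^2}\le\KK^{-\sigma}$ in polynomial
time. The relation between time and mass is essentially that of the
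construction in \cite{GK15}, where the time is of order $\la^2N^2$, the mass is
of order $\la^{-2}2^N$, and $2^N\simeq\KK^{2/(s-1)}$. There $\la$ has to be a
large power of $\KK$, while here it is free.
\end{remark}

\begin{remark}
As in Theorem 1 of \cite{GK15}, the initial $H^s$ norm is not claimed to be
small. Appendix~\ref{app:small} shows that our argument also gives the theorem
of \cite{CKSTT}, where it is small. We do not recover the time estimate for
that case, which is a separate result of \cite[Appendix C]{GK15}, corrected in
\cite{GK17}.
\end{remark}

\section{Main ideas and structure of the proof}

This section is explanatory. The proof starts in Section~\ref{sec:key}.

\subsection{Features of the model}

The toy model of \cite{CKSTT} assigns one amplitude $b_j$ to each of several
sets of frequencies, called generations. It reads
\[
 -i\dot b_j=-|b_j|^2b_j+2\,\ol{b_j}\,(b_{j-1}^2+b_{j+1}^2).
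\]
If the term $-|b_j|^2b_j$ were absent, the substitution
$b_j=e^{i\pi j/4}\sqrt{\rho_j}$ would give the Volterra lattice
$\dot\rho_j=4\rho_j(\rho_{j-1}-\rho_{j+1})$, where mass can only pass from $j$
to $j+1$. The term $-|b_j|^2b_j$ rotates the phases and destroys this
monotonicity.

We cancel the rotation by a choice of frequencies. Each frequency is replaced
by six, which form three diameters of a circle. These six modes resonate with
each other. If they have the same phase, the coefficient $-1$ of $|b_j|^2b_j$
becomes $-1+4=3$. If the three diameters carry the three cube roots of unity,
it becomes $-1-2=-3$. We use the first pattern on one half of each generation
and the second on the other half. The resulting system is
\[
 -i\dot b_j^\pm=\pm3|b_j^\pm|^2b_j^\pm
 +2\,\ol{b_j^\mp}\,\big(b_{j-1}^+b_{j-1}^-+b_{j+1}^+b_{j+1}^-\big).
\]
Generation $j$ acts on its neighbors only through the product $b_j^+b_j^-$.
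When $|b_j^+|=|b_j^-|$, the two rotations cancel in this product, and the
Volterra lattice appears exactly.

\subsection{Outline of the proof}

\begin{itemize}
\item Theorem~\ref{thm:reduction} embeds the Volterra lattice with sites
$0,\dots,N$ in the resonant system. The frequencies are products of Gaussian
rationals, taken from one hexagon and $N$ squares.
\item Theorem~\ref{thm:orbit} moves a fraction of order $1/N$ of the mass to
the last site in time $O(N^3)$. Each step multiplies the Sobolev weight by
about $2^{s-1}$, so this fraction is enough.
\item Theorem~\ref{thm:approx} shows that the full equation follows the
resonant system once all frequencies are multiplied by a large integer $L$.
This dilation changes neither the time nor the mass, and in the limit it does
not change the ratio of the Sobolev norms. So $L$ can be chosen last, and we
never need to know how the error depends on $N$.
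\end{itemize}

\subsection{Major ingredients of the proof}

From \cite{CKSTT} we take the resonant system, the generations linked by
rectangles, the use of $\ell^1$, and the gain $2^{s-1}$ produced by a square
with a vertex at the origin. Their prototype configuration is a product of such
squares. They perturb it one family of rectangles at a time; see also the
genericity arguments in \cite{HP15,GHP16}. We perturb the factors instead,
which keeps the product structure.

Theorem~\ref{thm:approx} is a standard averaging statement, a form of the
weakly nonlinear geometric optics of \cite{CDS10,CF12}. Dilated frequency sets
also appear in \cite{CKSTT,GG22,Che26a}. The Volterra lattice is a classical
integrable system \cite{KvM75,Mos75}, though we do not use its integrability.

The closest earlier way around the toy model is that of Chen \cite{Che26a}, who
removes a phase mismatch in a tree of right triangles by tuning the actions of
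a finite-gap background. The cancellation by hexagons, and the resulting exact
reduction to the Volterra lattice, are new as far as we know.

\section{The three key theorems}\label{sec:key}

If $n_1-n_2+n_3=n$, then
\[
 \Omega:=|n_1|^2-|n_2|^2+|n_3|^2-|n|^2=-2\,(n_1-n_2)\cdot(n_3-n_2).
\]
The \emph{resonant system} is
\begin{equation}\label{eq:res}
 -i\dot a_n=\sum_{\substack{n_1-n_2+n_3=n\\ \Omega=0}}
 a_{n_1}\ol{a_{n_2}}a_{n_3},\qquad n\in\ZZ^2 .
\end{equation}
Let $\AAA(n)$ be the set of triples $(n_1,n_2,n_3)$ of distinct points of
$\ZZ^2$ that form a right angle at $n_2$ and satisfy $n_1-n_2+n_3=n$. The
remaining triples in \eqref{eq:res} are those with $n_1=n_2$ or $n_3=n_2$.
Summing them separately, we rewrite \eqref{eq:res} as
\begin{equation}\label{eq:res2}
 -i\dot a_n=\big(2M-|a_n|^2\big)a_n+\sum_{\AAA(n)}a_{n_1}\ol{a_{n_2}}a_{n_3},
 \qquad M=\sum_{n\in\ZZ^2}|a_n|^2 .
\end{equation}

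The \emph{Volterra lattice} is
\begin{equation}\label{eq:volterra}
 \dot\rho_j=4\rho_j(\rho_{j-1}-\rho_{j+1}),\qquad 0\le j\le N,\qquad
 \rho_{-1}=\rho_{N+1}=0 .
\end{equation}
The sum $\sum_j\rho_j$ is constant, and
\begin{equation}\label{eq:integrated}
 \rho_j(t)=\rho_j(0)\,e^{4I_{j-1}(t)-4I_{j+1}(t)},
 \qquad\text{where } I_j(t)=\int_0^t\rho_j .
\end{equation}
Hence positive initial data give positive, bounded, global solutions.

\begin{theorem}[Reduction]\label{thm:reduction}
Let $s>1$ and $N\ge1$. There are disjoint sets
$\La_0,\dots,\La_N\subset\ZZ^2$, each with $6\cdot2^N$ points, with the
following properties.
\begin{enumerate}
\item[(i)] The sums $S_j=\sum_{n\in\La_j}|n|^{2s}$ satisfy
$\frac12\,2^{(s-1)j}\le S_j/S_0\le 2\cdot2^{(s-1)j}$.
\item[(ii)] For every positive solution $\rho$ of \eqref{eq:volterra} there is
a smooth solution $a$ of \eqref{eq:res}, supported in
$\La=\La_0\cup\dots\cup\La_N$, such that $|a_n(t)|^2=\rho_j(t)$ for all
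$n\in\La_j$ and all $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Transfer]\label{thm:orbit}
Let $s>1$, $N\ge1$ and $T_0=2sN^2(N+1)$. The solution of \eqref{eq:volterra}
with $\rho_j(0)=2^{-sj}$ satisfies
\[
 \rho_N(T_0)\ge\frac1{2(N+1)} .
\]
\end{theorem}

\begin{theorem}[Approximation]\label{thm:approx}
Let $a$ be a smooth solution of \eqref{eq:res} on $[0,T_0]$, supported in a
fixed finite set. There is a constant $C$, depending only on $a$ and $T_0$,
with the following property. Let $\la>0$, and let $L$ be a positive integer
with $\la L\ge C$. Then the solution of \eqref{eq:NLS} with initial datum
$\la^{-1}\sum_n a_n(0)e^{iLn\cdot x}$ has the form
\begin{equation}\label{eq:form}
 u_L(t,x)=\la^{-1}\sum_{n\in\ZZ^2}c_n(\la^{-2}t)\,e^{i(Ln\cdot x+L^2|n|^2t)},
\end{equation}
and $\|c(\tau)-a(\tau)\|_{\ell^1}\le C(\la L)^{-2}$ for $0\le\tau\le T_0$.
\end{theorem}

These theorems are proved in Section~\ref{sec:reduction},
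Section~\ref{sec:orbit} and Appendix~\ref{app:approx}, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta'$ with $2/(s-1)<\theta'<\theta$, and put
$N=\lceil\theta'\log_2\KK\rceil$. Take $\rho$ and $T_0$ from
Theorem~\ref{thm:orbit}, and let $a$ be the corresponding solution in
Theorem~\ref{thm:reduction}. Set
\[
 W(\tau)=\sum_{n\in\La}|n|^{2s}|a_n(\tau)|^2=\sum_{j=0}^NS_j\,\rho_j(\tau).
\]
Then
\[
 W(0)\le2S_0\sum_{j=0}^N2^{-j}\le4S_0,
 \qquad
 W(T_0)\ge S_N\,\rho_N(T_0)\ge\frac{2^{(s-1)N}S_0}{4(N+1)} .
\]
Since $(s-1)\theta'>2$, for large $\KK$ we get
\begin{equation}\label{eq:gain}
 \frac{W(T_0)}{W(0)}\ge\frac{2^{(s-1)N}}{16(N+1)}>\KK^2 .
\end{equation}

Given $T>0$, define $\la$ by $T=\la^2T_0$, and let $u_L$ be the solution in
Theorem~\ref{thm:approx}. Since $\sum_j\rho_j(0)\le2$, we have
$M\le12\cdot2^N$. Therefore, for every $L$,
\[
 T\,\|u_L(0)\|_{L^2}^2=4\pi^2T_0M\le96\pi^2s\,N^2(N+1)\,2^N\le\KK^\theta
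\]
when $\KK$ is large, because $2^N\le2\KK^{\theta'}$. Both largeness conditions
on $\KK$ depend only on $s$ and $\theta$.

Now keep $N$, $a$ and $\la$ fixed, and let $L\to\infty$. By \eqref{eq:form},
\begin{equation}\label{eq:ratio}
 \frac{\|u_L(T)\|_{H^s}^2}{\|u_L(0)\|_{H^s}^2}
 \ge\frac{\sum_{n\in\La}|n|^{2s}\,|c_n(T_0)|^2}
 {\sum_{n\in\La}(L^{-2}+|n|^2)^{s}\,|a_n(0)|^2}
 \longrightarrow\frac{W(T_0)}{W(0)},
\end{equation}
since $\La$ is finite and $c_n(T_0)\to a_n(T_0)$. In view of \eqref{eq:gain},
$u=u_L$ has the required properties for large $L$.
\end{proof}

\section{The reduction: proof of Theorem~\ref{thm:reduction}}
\label{sec:reduction}

\subsection{The set of frequencies}

We identify $\ZZ^2$ with $\ZZ[i]\subset\CC$. Let $h_0=5$, $h_1=3+4i$, $h_2=5i$,
and
\[
 X_0=\{\pm h_0,\pm h_1,\pm h_2\},\qquad
 X_1=\dots=X_N=\{\pm1,\pm i\}.
\]
Each $X_k$ consists of antipodal pairs on a circle centered at $0$. The
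frequencies will be labeled by the points $\xi=(\xi_0,\dots,\xi_N)$ of
$X=X_0\times\dots\times X_N$. We write $\xi[k{:}\eta]$ for the label obtained
from $\xi$ by replacing $\xi_k$ with $\eta$. For $0\le j\le N$, the $j$th
\emph{generation} is
\[
 G_j=\big\{\xi\in X:\ \xi_k=\pm1\text{ for }1\le k\le j,\quad
 \xi_k=\pm i\text{ for }j<k\le N\big\}.
\]
The generations are disjoint and have $6\cdot2^N$ elements each. To each label
we attach the polynomial
\[
 P_\xi(w)=\prod_{k=0}^N(w_k+\xi_k),\qquad w\in\CC^{N+1}.
\]
Distinct labels give distinct polynomials. We call three labels \emph{aligned}
if they agree in all coordinates but one.

\begin{lemma}\label{lem:generic}
If $\alpha,\beta,\gamma\in X$ are distinct and not aligned, then
\[
 R_{\alpha\beta\gamma}=\operatorname{Re}\big[(P_\alpha-P_\beta)\,
 \ol{(P_\gamma-P_\beta)}\big]
\]
does not vanish identically on $\CC^{N+1}$.
\end{lemma}

\begin{proof}
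Suppose that it does. On a ball where $P_\gamma-P_\beta$ has no zeros, the
function $(P_\alpha-P_\beta)/(P_\gamma-P_\beta)$ is holomorphic and purely
imaginary. So it equals a constant $ir$, where $r$ is real and nonzero. This
gives the polynomial identity
\[
 P_\alpha+(ir-1)P_\beta-irP_\gamma=0,
\]
with three nonzero coefficients. Hence there is no $w$ at which exactly two of
the three polynomials vanish.

If $\alpha_k=\beta_k\ne\gamma_k$ for some $k$, we get such a $w$ by taking
$w_k=-\alpha_k$, and $w_m\ne-\gamma_m$ for all $m\neq k$. The same applies to
the other two pairs. So in each coordinate the three labels are either all
equal or all different. As they are not aligned, they are all different in two
coordinates $k\ne l$. Take $w_k=-\alpha_k$, $w_l=-\beta_l$, and
$w_m\ne-\gamma_m$ for the other $m$. Then $P_\alpha(w)=P_\beta(w)=0$ and
$P_\gamma(w)\ne0$, a contradiction.
\end{proof}

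\begin{proposition}\label{prop:set}
There is an injective map $F:X\to\ZZ[i]$ with the following properties.
\begin{enumerate}
\item[(a)] If $n\notin F(X)$, no triple of $\AAA(n)$ lies in $F(X)^3$. If
$n=F(\xi)$, the triples of $\AAA(n)$ in $F(X)^3$ are exactly
\[
 \big(F(\xi[k{:}\eta]),\ F(\xi[k{:}{-\xi_k}]),\ F(\xi[k{:}{-\eta}])\big),
 \qquad 0\le k\le N,\quad \eta\in X_k\setminus\{\pm\xi_k\}.
\]
\item[(b)] The sets $\La_j=F(G_j)$ satisfy part (i) of
Theorem~\ref{thm:reduction}.
\end{enumerate}
\end{proposition}

\begin{proof}
The functions $R_{\alpha\beta\gamma}$ of Lemma~\ref{lem:generic}, together with
$|P_\alpha-P_\beta|^2$ for $\alpha\ne\beta$, are finitely many nonzero
polynomials in $\operatorname{Re}w$ and $\operatorname{Im}w$. The set where
none of them vanishes is open and dense. So it contains points
$w\in\QQ[i]^{N+1}$ arbitrarily close to $(1,\dots,1)$. For such a $w$ put
$F(\xi)=D\,P_\xi(w)$, where the positive integer $D$ clears all denominators.
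Then $F$ is injective.

Suppose that distinct points $F(\alpha),F(\beta),F(\gamma)$ form a right angle
at $F(\beta)$. Then $R_{\alpha\beta\gamma}(w)=0$, so the three labels differ in
only one coordinate $k$. As a function of this coordinate, $F$ has the form
$z\mapsto A(w_k+z)$ with $A\ne0$, which is a similarity. Thus
$\alpha_k,\beta_k,\gamma_k$ form a right angle at $\beta_k$. These points lie
on a circle centered at $0$. By Thales' theorem, the angle at $\beta_k$ is
right if and only if $\gamma_k=-\alpha_k$. In that case
\[
 F(\alpha)-F(\beta)+F(\gamma)=A(w_k-\beta_k)=F(\beta[k{:}{-\beta_k}]).
\]
This proves (a), with $\xi=\beta[k{:}{-\beta_k}]$ and $\eta=\alpha_k$.

For (b), note that $G_j$ is a product set, so the sum $S_j$ factors. We get
\[
 \frac{S_j}{S_0}=\prod_{k=1}^j
 \frac{|w_k+1|^{2s}+|w_k-1|^{2s}}{|w_k+i|^{2s}+|w_k-i|^{2s}} .
\]
At $w_k=1$ the $k$th factor is $2^{2s}/(2\cdot2^s)=2^{s-1}$. So (b) holds if
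$w$ is close enough to $(1,\dots,1)$.
\end{proof}

\subsection{The exact solution}

It remains to prove part (ii) of Theorem~\ref{thm:reduction}. Let
$\omega=e^{2\pi i/3}$. For $\xi\in X$ with $\xi_0=\pm h_m$, define
\[
 \chi(\xi)=(-1)^{\#\{k\ge1:\ \xi_k\in\{-1,-i\}\}},
 \qquad
 \varphi(\xi)=\begin{cases}1&\text{if }\chi(\xi)=1,\\
 \omega^m&\text{if }\chi(\xi)=-1.\end{cases}
\]
Changing the sign of one coordinate of a label preserves each $G_j$. If that
coordinate has index $k\ge1$, the change reverses $\chi$.

Let $\rho$ be a positive solution of \eqref{eq:volterra}, and let
$M=6\cdot2^N\sum_j\rho_j$, which is constant. Writing $a_\xi$ for $a_{F(\xi)}$,
we set
\begin{equation}\label{eq:ansatz}
 a_\xi(t)=\sqrt{\rho_j(t)}\;\varphi(\xi)\,
 \exp\Big(i\Big[\frac{\pi j}4+2Mt+3\chi(\xi)I_j(t)\Big]\Big)
 \qquad\text{for }\xi\in G_j,
\end{equation}
and $a_n=0$ for $n\notin\La$. Then $\sum_n|a_n|^2=M$, and we have to check
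\eqref{eq:res2}.

If $n\notin F(X)$, both sides vanish by Proposition~\ref{prop:set}(a). If
$n=F(\xi)$, the same proposition turns \eqref{eq:res2} into
\[
 -i\dot a_\xi=\big(2M-|a_\xi|^2\big)a_\xi
 +\sum_{k=0}^N\ol{a_{\xi[k:-\xi_k]}}\sum_{\eta\ne\pm\xi_k}Z_k(\eta),
 \qquad Z_k(\eta)=a_{\xi[k:\eta]}\,a_{\xi[k:-\eta]} .
\]
If $\xi$ belongs to no generation, neither does any $\xi[k{:}{-\xi_k}]$, and
again both sides vanish. So let $\xi\in G_j$, with $\xi_0=\pm h_m$. Then
$\ol{a_{\xi[k:-\xi_k]}}=a_\xi\,\rho_j/Z_k(\xi_k)$, and the equation to be
checked becomes
\begin{equation}\label{eq:check}
 -i\,\frac{\dot a_\xi}{a_\xi}=2M-\rho_j
 +\rho_j\sum_{k=0}^N\ \sum_{\eta\ne\pm\xi_k}\frac{Z_k(\eta)}{Z_k(\xi_k)} .
\end{equation}

\emph{The hexagon, $k=0$.} In \eqref{eq:ansatz} only $\varphi$ depends on
$\xi_0$. If $\chi(\xi)=1$, the four quotients equal $1$, and their sum is $4$.
If $\chi(\xi)=-1$, the quotient for $\eta=\pm h_{m'}$ is $\omega^{2(m'-m)}$,
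and the sum is $2(\omega+\omega^2)=-2$. In both cases the contribution to
\eqref{eq:check} is $(1+3\chi(\xi))\rho_j$.

\emph{The squares, $k\ge1$.} For any $\eta\in X_k$, the two labels
$\xi[k{:}\eta]$ and $\xi[k{:}{-\eta}]$ have opposite values of $\chi$. If they
lie in $G_l$, the phases $\pm3I_l$ therefore cancel in the product, and
\[
 Z_k(\eta)=i^{\,l}\rho_l\,\omega^me^{4iMt}.
\]
For $\eta=\xi_k$ this holds with $l=j$. For the two values $\eta\ne\pm\xi_k$,
the labels lie in $G_{j+1}$ if $k=j+1$, in $G_{j-1}$ if $k=j$, and in no
generation otherwise. So the squares contribute $2i(\rho_{j+1}-\rho_{j-1})$ to
\eqref{eq:check}. The convention $\rho_{-1}=\rho_{N+1}=0$ covers the cases
$j=0$ and $j=N$.

Thus the right side of \eqref{eq:check} is
\[
 2M+3\chi(\xi)\rho_j+2i(\rho_{j+1}-\rho_{j-1}).
\]
By \eqref{eq:ansatz}, the left side is
$2M+3\chi(\xi)\rho_j-i\dot\rho_j/(2\rho_j)$. The two agree by
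\eqref{eq:volterra}. This proves Theorem~\ref{thm:reduction}.\qed

\section{The finite dimensional model: proof of Theorem~\ref{thm:orbit}}
\label{sec:orbit}

The conserved sum $\sum_j\rho_j=\sum_j2^{-sj}$ lies between $1$ and $2$. In
particular $\rho_j\le2$. For $t\ge0$ and $1\le j\le N$, formula
\eqref{eq:integrated} then gives
\[
 I_{j-1}-I_{j+1}\le\tfrac14(sj+1)\ln2\le sN .
\]
Starting from any index and moving up in steps of two, we reach $N$ or $N+1$ in
at most $N$ steps. Since $I_{N+1}=0\le I_N$, it follows that $I_j\le I_N+sN^2$
for $0\le j\le N$. Summing over $j$ at time $T_0$, we obtain
\[
 T_0\le\sum_{j=0}^NI_j(T_0)\le(N+1)\big(I_N(T_0)+sN^2\big)
 =(N+1)I_N(T_0)+\frac{T_0}2 .
\]
Finally, $\dot\rho_N=4\rho_N\rho_{N-1}\ge0$, so
\[
 \rho_N(T_0)\ge\frac{I_N(T_0)}{T_0}\ge\frac1{2(N+1)} .
\]
This proves Theorem~\ref{thm:orbit}.\qed

\appendix

\section{Proof of Approximation Theorem~\ref{thm:approx}}\label{app:approx}

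The initial datum is smooth and invariant under translations by
$(2\pi/L)\ZZ^2$. By uniqueness the solution has the same invariance. So it has
the form \eqref{eq:form}, where $\tau\mapsto c(\tau)$ is a $C^1$ curve in
$\ell^1$ and $c(0)=a(0)$. With $\nu=(\la L)^2$, equation \eqref{eq:NLS} becomes
\[
 -i\dot c=Q(\tau,c),\qquad
 Q(\tau,c)_n=\sum_{n_1-n_2+n_3=n}c_{n_1}\ol{c_{n_2}}c_{n_3}\,
 e^{i\nu\Omega\tau}.
\]
Let $R=1+\max_{[0,T_0]}\|a(\tau)\|_{\ell^1}$. By Young's inequality,
$Q(\tau,\cdot)$ is Lipschitz with constant $3R^2$ on the ball of radius $R$ in
$\ell^1$, for all $\tau$ and $\nu$.

The terms of $Q(\tau,a)$ with $\Omega=0$ add up to $-i\dot a$. Hence
\[
 c(\tau)-a(\tau)=i\int_0^\tau\big[Q(\sigma,c(\sigma))-Q(\sigma,a(\sigma))\big]
 \,d\sigma+i\,E(\tau),
\]
where
\[
 E_n(\tau)=\sum_{\substack{n_1-n_2+n_3=n\\ \Omega\ne0}}\int_0^\tau
 \big(a_{n_1}\ol{a_{n_2}}a_{n_3}\big)(\sigma)\,e^{i\nu\Omega\sigma}\,d\sigma .
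\]
Since $a$ has finite support, only finitely many of these integrals are
nonzero, and each has $|\Omega|\ge1$. One integration by parts gives
$\|E(\tau)\|_{\ell^1}\le B/\nu$ on $[0,T_0]$, where $B$ depends only on $a$ and
$T_0$.

Put $C=2+Be^{3R^2T_0}$. On any interval $[0,\tau_*]\subset[0,T_0]$ where
$\|c-a\|_{\ell^1}\le1$, Gronwall's inequality gives
$\|c-a\|_{\ell^1}\le C/\nu$. If $\la L\ge C$, then $C/\nu\le1/2$. By
continuity, the bound therefore holds on all of $[0,T_0]$.\qed

\section{Small initial Sobolev norm}\label{app:small}

\begin{corollary}[\cite{CKSTT}]
For $s>1$, $\mu>0$ and $A>0$ there are a smooth solution $u$ of \eqref{eq:NLS}
and a time $T>0$ with $\|u(0)\|_{H^s}\le\mu$ and $\|u(T)\|_{H^s}\ge A$.
\end{corollary}

\begin{proof}
Take $\KK\ge A/\mu$ large, and take $a$ and $T_0$ as in the proof of
Theorem~\ref{thm:main}. This time choose $\la=\la(L)$ so that
$\|u_L(0)\|_{H^s}=\mu$, and put $T=\la^2T_0$. Then $\la\to\infty$ as
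$L\to\infty$. The limit in \eqref{eq:ratio} requires only $L\to\infty$ and
$\la L\to\infty$, so it still holds. By \eqref{eq:gain},
$\|u_L(T)\|_{H^s}\ge\KK\mu\ge A$ for large $L$.
\end{proof}

\end{document}
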